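\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\ttt}{\mathbb T}
\newcommand{\cc}{\mathcal C}
\newcommand{\dd}{\mathcal D}
\newcommand{\uu}{\mathcal U}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Cone}{\operatorname{Cone}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Projective homogeneous varieties and\\ the Picard group of the motivic category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be any field. For an odd prime $p$, we compute the Picard group of the category of mod $p$ Voevodsky motives generated by all projective homogeneous varieties of inner type. For $p=2$, we do the same for quadrics together with generalized Severi--Brauer varieties. Modulo Tate motives the group is free, with a basis indexed by certain indecomposable Chow motives. For generalized Severi--Brauer varieties these correspond to the non-trivial cyclic $p$-subgroups of the Brauer group. Vishik's description of the relations among determinants of quadrics is extended to characteristic $2$, and to all groups of inner type at all primes. We show that the basis theorem fails at $p=2$ for type $D_4$.
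\end{abstract}

\section{Introduction}

Following work of Hu \cite{Hu}, Bachmann \cite{B} proved that reduced motives of affine quadrics are invertible. He also constructed functors $\Phi^E$, indexed by field extensions $E/k$, which distinguish the invertible objects of the category generated by quadrics. Vishik \cite{V} used them to describe the subgroup $\Pic_{qua}$ generated by affine quadrics, with $\zz/2$-coefficients and in characteristic not $2$. He attached an invertible motive $\det(Q)$ to each smooth projective quadric. By his main theorem \cite[Theorem 3.12]{V}, two products of determinants agree modulo the group $\ttt$ of Tate motives exactly when the two sums of Chow motives have the same non-Tate indecomposable summands up to shift. Thus $\Pic_{qua}/\ttt$ embeds into the free abelian group on these summands. A basis indexed by the summands is obtained there only conditionally \cite[Proposition 3.17]{V}.

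Two further problems are suggested in the introduction of \cite{B}: to find the whole Picard group of the category, and to replace quadrics by other projective homogeneous varieties. Recently De Clercq and Tanania \cite{DT}, building on \cite{DQ}, showed that the analogues of the $\Phi^E$ are conservative and injective on $\Pic$ for all groups of inner type, when $p\neq\operatorname{char}k$. Here we determine which invertible objects exist.

Fix any field $k$ and any prime $p$, and put $\ff=\zz/p$. Call an indecomposable Chow motive \emph{divisorial} if the least positive number of Tate summands that it acquires over a field extension is exactly $p$.

\begin{thm}\label{intro}
Let $\dd\subset\DM(k;\ff)$ be the thick tensor subcategory generated by the Tate motives and by any collection of direct summands in the motives of
\begin{itemize}
\item projective homogeneous varieties under semisimple groups of inner type, if $p$ is odd;
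\item smooth projective quadrics and generalized Severi--Brauer varieties, if $p=2$.
\end{itemize}
Then
$$\Pic(\dd)=\ttt\oplus\bigoplus_U\zz\cdot e_U,$$
where $U$ runs over the divisorial Chow motives in $\dd$, up to shift.
\end{thm}

This is Theorem \ref{main}, and the divisorial motives are listed in Proposition \ref{list}. For quadrics they are all the non-Tate indecomposable summands. In general they are much rarer. For generalized Severi--Brauer varieties there is just one for each non-trivial cyclic $p$-subgroup of $\operatorname{Br}(k)$, and $e_U$ is a root of the motive of a Tits building (Corollary \ref{SB}).

The motives $\St(G)$ of Tits buildings replace the determinants of quadrics. Theorem \ref{relations} gives all relations among them, for every $p$ and all groups of inner type. It also removes the restriction on the characteristic from Vishik's theorem.

It is natural to hope that Theorem \ref{intro} holds for all groups of inner type at $p=2$ as well. We disprove this in Section \ref{two}: a generic group of type $D_4$ has four divisorial motives, but its group $\Pic/\ttt$ is cyclic. We do not find a basis for all types at $p=2$. Nor do we decide whether affine quadrics generate the whole Picard group of Bachmann's category.

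The method is to attach a finite unipotent group scheme to each indecomposable motive. For Borel varieties its coordinate ring is a form of the Hopf algebra of Petrov and Semenov \cite{PS}. These group schemes behave like the Weyl groups of subgroups of a finite $p$-group, and I have borrowed the plan of the proof from that setting. The models are the construction of homotopy representations by tom Dieck and Petrie \cite{tDP} and Miller's classification of endotrivial complexes \cite{Mi}. Periodicity of cohomology limits the possible invertible objects, and Dade's theorem \cite{Da,CN} allows one to build them cell by cell.

\section{Motives of projective homogeneous varieties}

\subsection{Notations and some basic facts}

We write $T$ for the unit motive and $M\{i\}=M(i)[2i]$ for the \emph{shifts} of $M$. A smooth projective variety is \emph{isotropic} if it has a closed point of degree prime to $p$. A field is \emph{$p$-special} if its finite extensions have $p$-power degree. The fixed field of a pro-$p$ Sylow subgroup of the absolute Galois group (taken perfect, if the characteristic is not $p$) is a \emph{$p$-special closure}.

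Let $\cc_k$ be the smallest full subcategory of $Chow(k,\ff)$ which is closed under $\oplus$, $\otimes$, shifts and summands, and contains the motives of
\begin{itemize}
\item all projective homogeneous varieties under semisimple groups of inner type;
\item if $p=2$, all smooth projective quadrics and their varieties of isotropic flags.
\end{itemize}
A \emph{subcategory} $\cc\subset\cc_k$ is always assumed to contain $T$ and to be closed under the same operations. Let $\uu(\cc)$ be the set of its indecomposable objects up to isomorphism and shift. The following facts are due to Karpenko \cite{K1,K2} and rest on \cite{CGM}; see also \cite[Section 2]{DQ}.
\begin{itemize}
\item[(K1)] The category $\cc_k$ is Krull--Schmidt.
\item[(K2)] Every indecomposable object is a shift of an upper motive $U(X)$, where $X$ is a connected component of a product of the above varieties. The field of constants of $X$ is $k$ or, if $p=2$, a separable multiquadratic extension. For a summand in a product of $G$-homogeneous varieties, with $G$ inner, $X$ can be taken $G$-homogeneous.
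\item[(K3)] $U(X)\cong U(Y)$ if and only if $X_{k(Y)}$ and $Y_{k(X)}$ are isotropic. In particular, $U(X)=T$ for isotropic $X$. If $\cc$ is finitely generated, then $\uu(\cc)$ is finite.
\end{itemize}

We take $\DM(k;\ff)$ as in \cite{CD}, with its symmetric monoidal $\infty$-categorical structure. We only use that Chow motives form a full tensor subcategory in it, with $\Hom(M,N[j])=0$ for $j>0$. This comes from duality for smooth projective varieties and the comparison with higher Chow groups, so $p=\operatorname{char}k$ is allowed.

The thick subcategory $\dd(\cc)$ generated by $\cc$ therefore has a bounded weight structure with heart $\cc$ \cite{Bo}. Each of its objects $Y$ has a finite filtration by \emph{skeleta} $Y_a$, with $\Cone(Y_{a-1}\to Y_a)=C_a[a]$ and $C_a\in\cc$. The weight complex functor $\dd(\cc)\to K^b(\cc)$ is exact and symmetric monoidal \cite{A}. If the weight complex of $Y$ is homotopy equivalent to a single object $M\in\cc$ in degree $0$, then $Y\cong M$ \cite{Bo}. Complexes are indexed homologically.

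\subsection{The functors of Bachmann}

For $E/k$ and $M\in\cc_k$, let $\Phi^E(M)$ be the graded vector space $\bigoplus_i\Hom(T\{i\},M_E)$ modulo numerical equivalence. It records the Tate summands of $M_E$; see \cite{B,DQ}. By (K2) over $E$, the motive $M_E$ is a sum of Tate motives and of shifted summands of anisotropic varieties. The latter summands are killed by $\Phi^E$, and so are all their tensor multiples. Hence $\Phi^E$ is a tensor functor, and
$$\Phi^E(U(X))\neq0\quad\Longleftrightarrow\quad X_E\text{ is isotropic}.$$
It does not change under extensions of $E$ over which the anisotropic varieties involved stay anisotropic. Examples are a $p$-special closure and the function field of an isotropic connected variety.

For $U=U(X)$ put $\Phi^U=\Phi^{k(X)}$. By the last remark, $\dim\Phi^U(U)$ is the least non-zero value of $\dim\Phi^E(U)$. Also, two geometrically connected choices $X,X'$ give isomorphic tensor functors, as one sees over $k(X\times X')$. Write
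$$N\leq U\quad\text{if}\quad\Phi^U(N)\neq0 .$$
By (K3) this is a partial order on $\uu(\cc_k)$ with least element $T$. Every indecomposable summand of $U\otimes M$ is $\geq U$. The dual $U^\vee$ is a shift of $U$, since both are killed by the same $\Phi^E$. So all our subcategories are rigid.

Let $G$ be of inner type with set of simple roots $\Delta$. We denote its projective homogeneous varieties by $X_I$, $I\subset\Delta$, so that $X_\emptyset$ is the point and $X_\Delta$ is the Borel variety. The \emph{$p$-index} of $G_E$ is the set $\Delta_E$ of those $\alpha$ for which $X_\alpha$ is isotropic over $E$. If $E$ is $p$-special, this is the set of distinguished vertices in the Tits index. In that case the decomposition of \cite{CGM,Br} gives:
\begin{itemize}
\item[(B)] If $I\not\subset\Delta_E$, then $\Phi^E(M(X_I))=0$. Otherwise the closures of the relative Bruhat cells form a basis of $\Phi^E(M(X_I))$. They are indexed by the elements of the relative Weyl group whose descent set lies in $I$.
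\end{itemize}
Indeed, the other orbits of a minimal parabolic subgroup contribute motives of anisotropic varieties.

\subsection{The group scheme of an indecomposable motive}

Fix $U=U(X)$, and put $\Phi=\Phi^U$ and $P=M(X)$. The dual $A$ of the coalgebra $\Phi(P)$ is the numerical Chow ring of $X_{k(X)}$. Let $R\subset A$ be the image of $\Ch^*(X)$. It is a local ring with maximal ideal $R_+$ and residue field $\ff$. Let $H=H_U$ be the graded algebra of natural endomorphisms of $\Phi$ on $\cc_k$ commuting with shifts.

\begin{prop}\label{hopf}
\begin{itemize}
\item[$(1)$] $H$ is the group algebra of a finite unipotent group scheme $W_U$ with coordinate ring $A/R_+A$. The functor $\Phi$ is a tensor functor to graded $H$-modules.
\item[$(2)$] $\Phi(P)$ is a free $H$-module, and $\Phi(U)$ is free of rank one.
\item[$(3)$] For $M\in\cc_k$, every homomorphism of graded $H$-modules between $\Phi(U\{i\})$ and $\Phi(M)$, in either direction, comes from a morphism of motives.
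\end{itemize}
\end{prop}

\begin{proof}
Let $pt\in\Phi(P)$ be the class of the generic point. Let
$$\Gamma(M)\subset\Hom_\ff(\Phi(P),\Phi(M))=A\otimes\Phi(M)$$
be the span of the maps $\Phi(f)$ with $f:P\{i\}\to M$. Then $\Gamma(T)=R$, and the diagonal of $X$ gives products $\Gamma(M)\otimes\Gamma(N)\to\Gamma(M\otimes N)$. Cycles over the generic point of $X$ extend over $X$, so evaluation at $pt$ maps $\Gamma(M)$ onto $\Phi(M)$.

Lift a homogeneous basis of $\Phi(M)$ to $f_1,\dots,f_d\in\Gamma(M)$, and lift the dual basis to $g_1,\dots,g_d\in\Gamma(M^\vee)$. The matrix $\langle g_i,f_j\rangle$ has entries in $R$ and is the identity modulo $R_+$, so it is invertible. Therefore
\begin{equation}\label{basis}
f_1,\dots,f_d\ \text{ is an $A$-basis of $A\otimes\Phi(M)$ and an $R$-basis of $\Gamma(M)$.}
\end{equation}

(1) The map $H\to\Phi(P)$, $\theta\mapsto\theta(pt)$, is injective, because every element of $\Phi(M)$ has the form $f(pt)$. Multiplication by an element of $R_+$ comes from a morphism of motives and kills $pt$. So the image lies in the annihilator of $R_+A$.

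Conversely, let $y$ be in this annihilator. If $f\in\Gamma(M)$ and $f(pt)=0$, then $f\in R_+\Gamma(M)$ by (\ref{basis}), and so $f(y)=0$. Thus $\theta_y(f(pt))=f(y)$ defines an element of $H$. This identifies $H$ with the subcoalgebra $(A/R_+A)^\vee$ of $\Phi(P)$. The products on $\Gamma$ show that $H$ acts on $\Phi(M)\otimes\Phi(N)$ through its coproduct. Hence $H$ is a non-negatively graded cocommutative bialgebra.

The space $H_0$ has a basis $S$ of group-like elements, one for each isotropic component of $X_{k(X)}$. A tensor endomorphism of a tensor functor on a rigid category is invertible, so $S$ is a group. If $L$ is the field of constants of $X$, then $S$ acts freely on the set of components and commutes with the simply transitive action of $\operatorname{Gal}(L/k)$. So $S$ is a $p$-group, and $H$ is a local Hopf algebra. In particular $H$ is self-injective, and its projective modules are free.

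(2), (3) By (\ref{basis}), the morphisms $(\operatorname{id}\otimes f_j)\circ\operatorname{diag}$ give an isomorphism $\Phi(P)^{d}\cong\Phi(P)\otimes\Phi(M)$ of ungraded $H$-modules. Write $\Phi(P)=H^a\oplus N$, where $N$ has no free summand. The submodule $H\cdot pt$ is free, so $a\geq1$. Taking $M=P$ and comparing the non-free parts, we get
$$\dim N\cdot\dim\Phi(P)\leq(\dim N)^2 .$$
Hence $N=0$. By Nakayama's lemma $\dim A\leq\dim R\cdot\dim H$, that is, $a\leq\dim R$. Now $\Gamma(M)$ has dimension $d\dim R$ and lies in $\Hom_H(\Phi(P),\Phi(M))$, which has dimension $da$. So these two spaces coincide.

This proves (3) for maps from $P$, and so for maps from $U$. Maps to $U$ are handled by duality. Finally, the non-zero graded free module $\Phi(U)$ is indecomposable, since its graded endomorphism ring in degree $0$ is a quotient of the local ring $\operatorname{End}(U)$.
\end{proof}

In particular, $U$ is divisorial if and only if $\dim H_U=p$.

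\begin{cor}\label{free}
If $\Phi^U(M)$ has a non-zero free summand, then a shift of $U$ is a summand of $M$. If $f$ is in the radical of $\cc_k$, then $\Phi^U(f)$ is neither an injection of a non-zero free module nor a surjection onto one.
\end{cor}

\begin{proof}
Injections of free modules and surjections onto them split. By Proposition \ref{hopf}(3), a factorization of $\operatorname{id}_{H\{i\}}$ through $\Phi^U(M)$, or through $\Phi^U(f)$, lifts to a factorization of a non-nilpotent endomorphism of a shift of $U$. Its image under $\Phi^U$ is a unit, so this endomorphism is a unit of the local ring $\operatorname{End}(U)$.
\end{proof}

Composing with the weight complex, we get exact tensor functors on $\dd(\cc)$, still denoted $\Phi^E$ and $\Phi^U$. The latter takes values in the bounded derived category of graded $H_U$-modules. The quotient of that category by the bounded complexes of free modules is the \emph{stable category} of graded $H_U$-modules \cite{Ri}.

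\begin{defi}
A pair $(u,r)$ is a \emph{period} of $U\neq T$ if $\ff\{u\}[r]\cong\ff$ in the stable category of $H_U$. We call $U$ \emph{periodic} if it has a period with $r\neq0$.
\end{defi}

If $U$ is divisorial, then $H_U=\ff[x]/(x^p)$, with $x$ of some degree $b$. The periods are then the multiples of
\begin{equation}\label{period}
\pi_U=(b,1)\ \text{ for }p=2,\qquad \pi_U=(pb,2)\ \text{ for odd }p .
\end{equation}

\section{Structure of the Picard group}

\subsection{The relations}

By (K1), the weight complex of $V\in\dd(\cc)$ has a representative whose differentials lie in the radical. We call it the \emph{minimal complex} of $V$.

\begin{lem}\label{cons}
If $U\in\uu(\cc)$ is minimal among the motives occurring in the minimal complex of $V$, then $\Phi^U(V)\neq0$. An object $V$ is invertible if and only if $\Phi^U(V)$ has one-dimensional total homology for every $U\in\uu(\cc)$.
\end{lem}

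\begin{proof}
The functor $\Phi^U$ kills all the other motives that occur. So it gives a non-zero bounded complex of free modules, which has homology in its top degree by Corollary \ref{free}. For the second statement, apply the first to $\Cone(V\otimes V^\vee\to T)$.
\end{proof}

For invertible $V$, write
$$\Phi^E(V)=\ff\{u_V(E)\}[r_V(E)],\qquad f_V(E)=(u_V(E),r_V(E)),$$
and similarly with $U$ in place of $E$. Call $V$ \emph{normalized} if $f_V(k)=0$. The normalized objects form a complement to $\ttt\cong\zz^2$. Since $\Phi^k$ kills the radical, the minimal complex of a normalized object has exactly one Tate summand, namely $T$ in degree $0$.

\begin{prop}\label{jump}
Let $V\in\Pic(\dd(\cc))$ be normalized.
\begin{itemize}
\item[$(1)$] If $r_V$ vanishes on $\uu(\cc)$, then $V\cong T$.
\item[$(2)$] Let $T\neq U\in\uu(\cc)$, and suppose that $r_V(N)=0$ for all $N<U$ in $\uu(\cc)$. Then $f_V(U)$ is a period of $U$.
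\end{itemize}
\end{prop}

\begin{proof}
Let $C$ be the minimal complex, and let $N$ be minimal among the non-Tate motives occurring in it. Then $\Phi^N(C)$ consists of one copy of $\ff$ in degree $0$ and of free modules, not all zero. If it is concentrated in degree $0$, its homology has dimension greater than one, which is impossible. So its top or its bottom degree is non-zero, and there is homology in that degree by Corollary \ref{free}. Thus $r_V(N)\neq0$.

In (1) it follows that $C=T$. In (2) it follows that no non-Tate $N<U$ occurs in $C$. Then $\Phi^U(C)$ consists of $\ff$ and free modules, so it is stably isomorphic to $\ff$.
\end{proof}

\begin{defi}
For a semisimple group $G$ of inner type, put
$$\St(G)=\Cone\Big(\operatorname*{hocolim}_{\emptyset\neq I\subset\Delta}M(X_I)\longrightarrow T\Big).$$
\end{defi}

The next proof is the classical argument for the Solomon--Tits theorem.

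\begin{prop}\label{steinberg}
The motive $\St(G)$ is invertible. Its invariant $r(E)$ equals $|\Delta_E|$. For $p$-special $E$, its invariant $u(E)$ is the dimension of the variety of minimal parabolic subgroups of $G_E$.
\end{prop}

\begin{proof}
We may assume that $E$ is $p$-special. The weight complex has $\bigoplus_{|I|=j}M(X_I)$ in degree $j$. Use the bases from (B). The projection $X_I\to X_J$ maps the cell of $w$ isomorphically onto the cell of $w$ if the descent set $D(w)$ lies in $J$, and lowers its dimension otherwise. So $\Phi^E(\St(G))$ is a direct sum over $w$ of the complexes of the cubes $\{I\mid D(w)\subset I\subset\Delta_E\}$. Such a complex is acyclic unless $D(w)=\Delta_E$, that is, unless $w$ is the longest element. Now apply Lemma \ref{cons}.
\end{proof}

Vishik's determinants make sense in every characteristic. For a smooth hyperplane section $Q'$ of a smooth quadric $Q$, the Gysin map and the projection define
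$$e^{Q\setminus Q'}=\Cone\big(M(Q)\to M(Q')\{1\}\oplus T\big).$$
The space $\Phi^E(M(Q))$ has the usual basis $h^j,l_j$, $0\leq j<i_W(Q_E)$, of plane sections and linear subspaces \cite{EKM}. Our map sends $h^j$ to $h^j$, $l_0$ to the generator of $\Phi^E(T)$, and $l_j$ to the class of a $(j-1)$-plane for $j>0$. If the Witt indices of $Q_E$ and $Q'_E$ agree, it is injective with one-dimensional cokernel. Otherwise it is surjective with one-dimensional kernel. So $e^{Q\setminus Q'}$ is invertible, with $r(E)=i_W(Q_E)-i_W(Q'_E)$. As in \cite{V}, let $\det(Q)$ be the product of these objects along a complete flag of smooth plane sections. Then $r_{\det(Q)}(E)=i_W(Q_E)$.

Following \cite{V}, write $M\stackrel T\sim N$ if the non-Tate indecomposable summands of $M$ and $N$ agree up to shift, counting multiplicities.

\begin{thm}\label{relations}
Let $k$ and $p$ be arbitrary.
\begin{itemize}
\item[$(1)$] Let $G_i$ and $G'_j$ be semisimple groups of inner type, with varieties of maximal parabolic subgroups $X_{i,\alpha}$ and $X'_{j,\beta}$. Then
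$$\prod_i\St(G_i)=\prod_j\St(G'_j)\ \text{ modulo }\ttt\quad\Longleftrightarrow\quad
\bigoplus_{i,\alpha}U(X_{i,\alpha})\stackrel T\sim\bigoplus_{j,\beta}U(X'_{j,\beta}).$$
\item[$(2)$] Let $p=2$, and let $P_i$, $Q_j$ be smooth projective quadrics. Then
$$\prod_i\det(P_i)=\prod_j\det(Q_j)\ \text{ modulo }\ttt\quad\Longleftrightarrow\quad
\bigoplus_iM(P_i)\stackrel T\sim\bigoplus_jM(Q_j).$$
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{jump}(1), each relation holds if and only if the function $r$ of the quotient of its two sides is constant. Let $n_U$ be the difference of the multiplicities of $U$ in the two direct sums. Then $r=\sum_Un_U\,d_U$. In (1), $d_U(E)$ is $1$ if $\Phi^E(U)\neq0$ and $0$ otherwise. In (2), $d_U(E)=\frac12\dim\Phi^E(U)$.

The function $d_T$ is constant. If $U$ is minimal among the non-Tate motives with $n_U\neq0$, then $r(U)-r(k)=n_U\,d_U(U)\neq0$. So $r$ is constant exactly when $n_U=0$ for all $U\neq T$.
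\end{proof}

In characteristic not $2$, part (2) is \cite[Theorem 3.12]{V}, and the choice of a minimal summand is the argument used there.

\subsection{Divisorial motives}

Put $\cc_k^\circ=\cc_k$ for odd $p$. For $p=2$, let $\cc_k^\circ$ be generated by the quadrics and the homogeneous varieties of inner type $A$.

Let $D$ be a central division algebra of degree $p^n$. Write $Y_i=\SB_{p^i}(D)$, $0\leq i\leq n$, for its variety of right ideals of reduced dimension $p^i$. For a central simple algebra whose Brauer class has $p$-primary part $[D]$, the indecomposable summands of its flag varieties and of their products are shifts of the motives
$$T=U(Y_n)<U(Y_{n-1})<\dots<U(Y_0).$$
Moreover, $U(Y_i)$ contains $T\{\dim Y_i\}$ over $\overline k$. Both facts are from \cite{K1}.

Suppose that $D_E$ has index $d=p^j$, and put $m=p^{n-j}$. Then $(Y_j)_E$ is the space of lines in a module of rank $m$ over a division algebra of degree $d$. By (B), its numerical Chow ring has dimension $m$. The class $x$ of a hyperplane has codimension $d^2$, and $x^{m-1}$ is the class of a point. Thus
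\begin{equation}\label{ring}
\Phi^E(M(Y_j))^\vee=\ff[x]/(x^m).
\end{equation}

\begin{lem}\label{abelian}
Suppose that $U$ lies in the subcategory generated by the homogeneous varieties of inner type $A$ and, if $p=2$, by the quadrics. Then $W_U$ embeds into a vector group. In particular it is abelian, and $H_U\cong\ff[x_1,\dots,x_c]/(x_1^p,\dots,x_c^p)$ as an algebra.
\end{lem}

\begin{proof}
Put $\Phi=\Phi^U$ and $W=W_U$. The action of $W$ on $\Phi(U)$ is faithful, and $U$ is a shifted summand of a product of generators. So it suffices to show that $W$ acts on each generator through a vector group.

Let $Q$ be a quadric. The classes $h^j$ are defined over $k$, so they span a trivial submodule $S\subset\Phi(M(Q))$. They also define morphisms $M(Q)\to T\{j\}$, whose common kernel on $\Phi(M(Q))$ is $S$. So the quotient by $S$ is trivial too, and $W$ acts through $\Hom(\Phi(M(Q))/S,S)$.

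In type $A$, keep the above notation, with $\Phi=\Phi^E$. For $i<j$ we have $\Phi(M(Y_i))=0$. On the ring (\ref{ring}) the unipotent group $W$ acts by automorphisms which do not raise the codimension. These have the form $x\mapsto x+c$, so the action is through $\mathbb G_a$.

For $i>j$, the summands of $M(Y_i\times Y_j)$ are shifts of $U(Y_l)$ with $l\leq j$. So $\Phi(M(Y_i))\otimes\Phi(M(Y_j))$ is a sum of shifts of $\Phi(U(Y_j))$. The kernel of $W\to\mathbb G_a$ acts trivially on this tensor product and on its second factor. Hence it acts trivially on the first factor.

The last statement holds for every finite subgroup scheme of a vector group, since its Cartier dual is killed by Frobenius.
\end{proof}

For odd $p$, a simple group of inner type other than $A$ splits over an extension of degree prime to $p$, except in the following cases. The possible anisotropic kernels over $p$-special fields are taken from \cite{DG}. The degrees of the generators of $\Ch^*(G_0)$, for the split adjoint group $G_0$, are taken from \cite{Kac}.
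$$
\begin{array}{c|c|l|c}
\text{type}&p&\text{non-trivial anisotropic kernels}&\text{degrees}\\\hline
F_4&3&F_4&4\\
E_6&3&E_6,\ 2A_2&1,\ 4\\
E_7&3&E_6&4\\
E_8&3&E_8,\ E_6&4,\ 10\\
E_8&5&E_8&6
\end{array}
$$
So, for such a group $G$, at most two non-Tate indecomposable motives occur. One is the \emph{Borel motive} $U(X_\Delta)$. The other is $U(X_I)$, where $I$ is the index with kernel $2A_2\subset E_6$ or $E_6\subset E_8$. If it differs from $T$ and from the Borel motive, we call it the \emph{intermediate motive} of $G$. In that case the $3$-index of $G$ is empty over $k$ and equals $I$ over $k(X_I)$. The relative root system for $I$ is $G_2$.

\begin{prop}\label{list}
For $T\neq U\in\uu(\cc_k^\circ)$ the following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $U$ is periodic;
\item[$(2)$] $U$ is divisorial;
\item[$(3)$] up to shift, $U$ is one of the following:
\begin{itemize}
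\item[$(a)$] a summand in the motive of a quadric, with $p=2$;
\item[$(b)$] $U(\SB_{p^{n-1}}(D))$, for a division algebra $D$ of degree $p^n>1$;
\item[$(c)$] a Borel motive of rank $p$ of an exceptional group, with $p$ odd;
\item[$(d)$] an intermediate motive, with $p=3$.
\end{itemize}
\end{itemize}
\end{prop}

\begin{proof}
We know that (2) implies (1). Let $U$ be periodic. We first show that it comes from a single quadric or a single simple group.

Let $p=2$. By Lemma \ref{abelian}, periodicity forces $H_U=\ff[x]/(x^2)$. This algebra acts non-trivially on some generator of $\cc_k^\circ$, and a non-trivial module over it has a free summand. By Corollary \ref{free}, $U$ is a shifted summand of that generator.

Let $p$ be odd. Then $U=U(Z_1\times\dots\times Z_s)$, with each $Z_i$ homogeneous under a simple group. Periodicity makes a Veronese subring of $H^*(W_U,\ff)$ a polynomial ring in one variable. So the projective cohomology variety of $W_U$ is a point. The support of a tensor product is the intersection of the supports, and a module has empty support exactly when it is projective \cite{FP}. The module $\bigotimes_i\Phi^U(M(Z_i))$ is free, so one of its factors is free. Again Corollary \ref{free} applies.

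It remains to check that the three conditions agree for the summands coming from one quadric or one simple group.

\emph{Quadrics.} The square of the augmentation ideal kills $\Phi^U(M(Q))$, by the proof of Lemma \ref{abelian}. This module contains $H_U$, so $c=1$ in that lemma, and $U$ is divisorial.

\emph{Type $A$.} Let $U=U(Y_j)$ with $j<n$. The ring $H_U^\vee$ is a graded quotient of (\ref{ring}), with $m=p^{n-j}$. Since $\Phi^U(U)$ is non-zero in degrees $0$ and $\dim Y_j$, it is the whole ring. So $c=n-j$, and each of the three conditions means $j=n-1$.

\emph{Intermediate motives.} By (B), the free module $\Phi^U(M(X_I))$ has dimension $12$. The dimension of $H_U$ is a power of $3$. It is not $1$, by Corollary \ref{free} applied to $M=T$. So it is $3$.

\emph{Borel motives.} Here $\dim H_U$ is the rank of $U$. The line bundles attached to roots are defined over $k$, and the quotient of $\Ch^*((X_\Delta)_{\overline k})$ by their Chern classes is $\Ch^*(G_0)$. So $H_U^\vee$ is a quotient of $\Ch^*(G_0)$. Thus the graded Lie algebra of $W_U$ has dimension at most $2$ and lives in the degrees given in the table. Its bracket and its $p$-th power map vanish for degree reasons.

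If this Lie algebra has dimension $2$, then $W_U$ contains $\alpha_p\times\alpha_p$, and $U$ is not periodic. Otherwise $H_U^\vee$ has one generator, which is primitive, and $W_U=\alpha_{p^c}$. Then $H_U$ is a truncated polynomial algebra on $c$ generators, and $U$ is periodic exactly when $c=1$.
\end{proof}

\subsection{The new generators}

The following lemma turns a stable isomorphism into an actual one by attaching cells.

\begin{lem}\label{surgery}
Let $T\neq U\in\uu(\cc)$ and $V\in\dd(\cc)$. Suppose that $\Phi^U(V)$ is stably isomorphic to $\ff\{u\}[r]$. Then there is $V'\in\dd(\cc)$ with
$$\Phi^U(V')\cong\ff\{u\}[r],\qquad \Phi^N(V')\cong\Phi^N(V)\ \text{ for all }N\not\geq U .$$
\end{lem}

\begin{proof}
Put $H=H_U$, and let $h_j(-)$ be the homology of $\Phi^U(-)$. Let $\dd_{\geq U}\subset\dd(\cc)$ be the thick subcategory generated by the shifts of the motives $\geq U$. It is a tensor ideal and is closed under duals. It is killed by $\Phi^N$ for $N\not\geq U$, and $\Phi^U$ takes it to complexes of free modules. So taking the cone of a map from an object of $\dd_{\geq U}$ changes neither these $\Phi^N(V)$ nor the stable class of $\Phi^U(V)$.

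\smallskip
\emph{Claim.} Suppose that $h_j(V)=0$ for $j<a$, and let $y\in h_a(V)$ be homogeneous of degree $i$. Then there is a map $Z\to V$ with $Z\in\dd_{\geq U}$, such that the only homology of $\Phi^U(Z)$ is $h_a(Z)=H\{i\}$, and its generator goes to $y$.

\smallskip
Choose a map $U\to T$ inducing the augmentation of $H$, and put $Y=V\otimes U$. Then $h_*(Y)=h_*(V)\otimes H$ vanishes below degree $a$ and maps onto $h_*(V)$. Choose skeleta of $Y$ in $\dd_{\geq U}$. The group $h_j(Y_b)$ vanishes for $j>b$. Its map to $h_j(Y)$ is bijective for $j<b$ and surjective for $j=b$. Hence we have an exact sequence
$$0\to h_a(Y_a)\to\Phi^U(C_a)\to B\to0,\qquad B=h_{a-1}(Y_{a-1}).$$
The module $B$ is the only homology of a bounded complex of free modules over a self-injective algebra, so it is free.

Choose a section $B\to\Phi^U(C_a)$ and a lift $z\in h_a(Y_a)$ of $y$. Together they give a homomorphism $B\oplus H\{i\}\to\Phi^U(C_a)$. By Proposition \ref{hopf}(3), it comes from a morphism $C'\to C_a$, where $C'$ is a sum of shifts of $U$. Put
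$$Z=\Cone\big(C'[a-1]\to C_a[a-1]\to Y_{a-1}\big).$$
The only homology of $\Phi^U(Z)$ is $h_a(Z)=\ker(B\oplus H\{i\}\to B)=H\{i\}$. The induced map $Z\to Y_a$ sends the generator to $z$. Composing with $Y_a\to Y\to V$ proves the Claim.

\smallskip
Replacing $V$ by $\Cone(Z\to V)$ divides $h_a$ by $Hy$, and otherwise changes only $h_{a+1}$. After finitely many such steps, all the homology lies in degrees $\geq r$. Apply the same procedure to the dual object, with $-r$ in place of $r$, and dualize back. The homology is now concentrated in degree $r$. Being stably isomorphic to $\ff\{u\}$, it is the sum of $\ff\{u\}$ and a free module. Finally, apply the Claim to the generators of this free module, one at a time. These steps create no new homology.
\end{proof}

A module $M$ over a finite group scheme is \emph{endotrivial} if $M\otimes M^\vee$ is the sum of $\ff$ and a projective module. We use the theorem of Dade \cite{Da}, in the form given by Carlson and Nakano \cite[Section 3]{CN}:
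\begin{itemize}
\item[(D)] Over an abelian unipotent finite group scheme, every endotrivial module is the sum of a syzygy $\Omega^n\ff$, $n\in\zz$, and a free module.
\end{itemize}
This descends from $\overline\ff$ to $\ff$ by the Noether--Deuring theorem. A grading on an indecomposable module is unique up to shift \cite{GG}. So, if $W_U$ is abelian, every invertible object of the stable category of graded $H_U$-modules has the form $\ff\{u\}[r]$.

Denote by $\langle U\rangle$ the subcategory generated by $U$.

\begin{prop}\label{exist}
Let $U\in\uu(\cc_k^\circ)$ be divisorial. There is a normalized invertible object $e_U\in\dd(\langle U\rangle)$ with $f_{e_U}(U)=\pi_U$. Any such object satisfies $f_{e_U}(E)=0$ whenever $\Phi^E(U)=0$.
\end{prop}

\begin{proof}
The non-Tate elements of $\uu(\langle U\rangle)$ are all $\geq U$. This gives the last statement, by looking at the minimal complex. List these elements as $U=U_1,U_2,\dots,U_s$, so that $U_i<U_j$ implies $i<j$.

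We construct $V_j\in\dd(\langle U\rangle)$ with $\Phi^k(V_j)=\ff$, with the required value at $U_1$, and with $\Phi^{U_i}(V_j)$ one-dimensional for $i\leq j$. Then $e_U=V_s$ is invertible by Lemma \ref{cons}. Since $\pi_U$ is a period, Lemma \ref{surgery} applied to $T$ gives $V_1$. This finishes the proof if $s=1$, and in particular in case (c) of Proposition \ref{list}.

Consider cases (a) and (b), and suppose that $V_{j-1}$ is constructed. Put
$$K=\Cone(V_{j-1}\otimes V_{j-1}^\vee\to T).$$
It is killed by $\Phi^N$ for every $N<U_j$ in $\uu(\langle U\rangle)$. By Lemma \ref{cons}, no such $N$ occurs in its minimal complex. So $\Phi^{U_j}(K)$ is a complex of free modules, and $\Phi^{U_j}(V_{j-1})$ is stably invertible. By Lemma \ref{abelian} and (D), it is stably isomorphic to some $\ff\{u\}[r]$. Lemma \ref{surgery} now gives $V_j$, and leaves the values at $T,U_1,\dots,U_{j-1}$ unchanged.

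There remains case (d) with $s=2$. Then $\langle U\rangle$ contains the Borel motive, and hence the motives of all the $G$-homogeneous varieties. Take $e_U=\St(G)$. By Proposition \ref{steinberg} it is normalized and has $r(U)=2$. By Proposition \ref{jump}(2), its value at $U$ is $\pi_U$.
\end{proof}

\begin{thm}\label{main}
Let $\cc\subset\cc_k^\circ$ be any subcategory. For any choice of the objects $e_U$ in Proposition \ref{exist},
$$\Pic(\dd(\cc))=\ttt\oplus\bigoplus_{U\in\uu(\cc)\ \mathrm{divisorial}}\zz\cdot e_U .$$
\end{thm}

\begin{proof}
In a non-trivial product $\prod e_U^{n_U}$, choose $U$ minimal with $n_U\neq0$. The value of the product at $U$ is $n_U\pi_U\neq0$. So the $e_U$ are linearly independent.

Let $V$ be normalized. It lies in $\dd(\cc')$ for a finitely generated $\cc'\subset\cc$, so we may assume that $\uu(\cc)$ is finite. Let $S(V)$ be the set of those $N\in\uu(\cc)$ for which $r_V(N')\neq0$ for some $N'\leq N$ in $\uu(\cc)$. We argue by induction on its size. If it is empty, then $V\cong T$ by Proposition \ref{jump}(1).

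Otherwise, let $U$ be minimal in $S(V)$. By Proposition \ref{jump}(2), $f_V(U)$ is a period with $r\neq0$. By Proposition \ref{list}, $U$ is divisorial, and so $f_V(U)=n\pi_U$ for some $n$. The object $V\otimes e_U^{-n}$ lies in $\dd(\cc)$. Its function $r$ vanishes at $U$ and agrees with $r_V$ at all $N\not\geq U$. Hence $S(V\otimes e_U^{-n})\subset S(V)\setminus\{U\}$.
\end{proof}

The proof of Proposition \ref{list} shows that, for $p=2$, a divisorial summand in a product of quadrics or of generalized Severi--Brauer varieties already occurs in one of the factors. So for Bachmann's category, in any characteristic, $\Pic/\ttt$ has a basis indexed by all the non-Tate indecomposable summands of quadrics. In type $A$ the answer can be stated without reference to motivic decompositions.

\begin{cor}\label{SB}
Let $p$ be any prime, and let $D$ be a central division algebra of degree $p^n>1$. Write $\St(D)=\St(\operatorname{PGL}_1(D))$.
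\begin{itemize}
\item[$(1)$] For the category generated by the generalized Severi--Brauer varieties of $D$, the group of normalized invertible objects is infinite cyclic. It has a generator $e_D$ with
$$\St(D)=e_D\ \text{ for }p=2,\qquad\St(D)=e_D^{(p-1)/2}\ \text{ for odd }p .$$
\item[$(2)$] For the category generated by all generalized Severi--Brauer varieties over $k$, a basis of $\Pic/\ttt$ is obtained by taking one $e_D$ for each non-trivial cyclic $p$-subgroup $\langle[D]\rangle\subset\operatorname{Br}(k)$.
\end{itemize}
\end{cor}

\begin{proof}
(1) The only divisorial motive is $U=U(Y_{n-1})$. Over $k(Y_{n-1})$ the algebra $D$ has index $p^{n-1}$, so $r_{\St(D)}(U)=p-1$. Compare this with (\ref{period}).

(2) By the proof of Proposition \ref{list}, the divisorial motives in this category are those of type (b). By De Clercq's classification \cite{DC}, two of them are isomorphic if and only if the algebras generate the same subgroup of $\operatorname{Br}(k)$.
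\end{proof}

\section{Other types at the prime $2$}\label{two}

Proposition \ref{jump} and Theorem \ref{relations} hold for all groups of inner type. The existence of the $e_U$ does not.

Let $p=2$, and let $G/k$ be a versal adjoint group of inner type $D_4$, with $k$ an extension of $\mathbb C$. Label the central vertex $2$ and the others $1,3,4$. The possible $2$-indices are
$$\emptyset,\qquad\{2\},\qquad\{i\},\qquad\{i,2\},\qquad\Delta\qquad\qquad(i=1,3,4),$$
see \cite{DG}. By versality, each of them occurs over some extension of $k$. Let $\cc(G)$ be generated by the $G$-homogeneous varieties.

\begin{prop}\label{D4}
The category $\cc(G)$ has the four distinct divisorial motives $U(X_\alpha)$, $\alpha\in\Delta$. However,
$$\Pic(\dd(\cc(G)))=\ttt\oplus\zz\cdot\St(G).$$
\end{prop}

\begin{proof}
Over $k(X_\alpha)$ the $2$-index is $\{\alpha\}$. By (B), the motive of $X_\alpha$ acquires exactly two Tate summands there, $T$ and $T\{\dim X_\alpha\}$. So the $U(X_\alpha)$ are divisorial and distinct. They are the minimal non-Tate elements of $\uu(\cc(G))$. Their least periods are $(9,1)$ for $\alpha=2$ and $(6,1)$ otherwise.

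Let $V$ be a normalized invertible object. If $G_E$ has $2$-index $I$, then $G$ has the same $2$-index over $E(X_I)$ and over $k(X_I)$. So $f_V(E)$ depends only on $I$, and we denote it $f(I)$. By Proposition \ref{jump}(2), $f(\alpha)$ is a period. Multiplying $V$ by a power of $\St(G)$, we may assume that
$$f(2)=0,\qquad f(i)=m_i(6,1)\quad(i=1,3,4).$$
We must show that $V\cong T$. Over any extension of $k$, the object $V$ lies in the category generated by the homogeneous varieties of the anisotropic kernel \cite{CGM}. We apply Theorem \ref{main} over two kinds of $2$-special fields.

Over a field with index $\{i\}$, the kernel has type $A_3$ and is given by a division algebra $D$ of degree $4$. By Corollary \ref{SB}, $V$ becomes a power $\St(D)^{c_i}$ up to a Tate motive. The value of $\St(D)$ is $(4,1)$ where $D$ has index $2$, and $(6,3)$ where it is split. Hence
\begin{equation}\label{one}
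f(i,2)=m_i(6,1)+c_i(4,1),\qquad f(\Delta)-f(i,2)=c_i(2,2).
\end{equation}

Over a field with index $\{2\}$, the kernel has type $3A_1$. It is given by three quaternion division algebras $D_1,D_3,D_4$. These represent the Tits classes of $G$, whose sum is zero, so they are pairwise distinct. Up to a Tate motive, $V$ becomes $\prod_i\St(D_i)^{a_i}$. Hence
\begin{equation}\label{second}
f(i,2)=a_i(1,1),\qquad f(\Delta)=(a_1+a_3+a_4)(1,1).
\end{equation}

The first equations in (\ref{one}) and (\ref{second}) give $6m_i+4c_i=a_i=m_i+c_i$, and so $2c_i=5a_i$. The second ones then give $6a_i=a_1+a_3+a_4$ for each $i$. Thus all the $a_i$ vanish, and so do all the $c_i$ and $m_i$. By Proposition \ref{jump}(1), $V\cong T$.
\end{proof}

\end{document}
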